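\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\Ol}{O_{\rm loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Decay without symmetry]{Decay without symmetry for the two-dimensional Hamiltonian $abcd$ system and for three-dimensional water waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
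\subjclass{35Q35, 35B40, 76B15}

\begin{document}

\begin{abstract}
We study small surface waves in two horizontal dimensions, with no symmetry and no spatial localization of the data. For the Hamiltonian $abcd$ system in the plane, local energy decay is known for radial solutions when $-a,-c>b/9$ \cite{KM26}. We prove it for all small irrotational solutions in the energy space, and for all parameters for which the minimal group velocity $v_*$ is positive. The energy tends to zero in the whole disc $|x|\le vt$, for any prescribed $v<v_*$. We then prove the same decay for the full three-dimensional gravity-capillary water waves in finite depth, at every Bond number, for solutions of small energy that stay bounded in a Sobolev space. For pure gravity waves the region is $|x|\le t/\log^2t$. The proof extends the virial method of Kwak and Mu\~noz \cite{KM}. The new element is a monotone virial weight that depends on the solution and is conformal wherever the solution is not very small. It is built from the invariant measure of a periodic elliptic operator.
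\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
This paper deals with two descriptions of waves on the surface of a three-dimensional layer of water. The first is the Hamiltonian $abcd$ system
\begin{equation}\label{abcd}
\begin{aligned}
&(1-b\Delta)\partial_t\eta+\dv(u+a\Delta u+\eta u)=0,\qquad (t,x)\in\R\times\R^2,\\
&(1-b\Delta)\partial_tu+\nabla\big(\eta+c\Delta\eta+\tfrac12|u|^2\big)=0,\qquad \curl u=0,
\end{aligned}
\end{equation}
with $a,c<0<b$. The scalar $\eta$ is the surface elevation and $u\in\R^2$ is a horizontal velocity. The model is due to Bona, Chen and Saut \cite{BCS}, and to Bona, Colin and Lannes \cite{BCL} in two dimensions. Its conserved energy is the integral of
\begin{equation}\label{e1}
e=\tfrac12\big(|u|^2-a|\nabla u|^2+\eta^2-c|\nabla\eta|^2+\eta|u|^2\big).
\end{equation}
Small $H^1$ data give global solutions with $\sup_t\|(\eta,u)(t)\|_{H^1}\lesssim\|(\eta,u)(0)\|_{H^1}$. These depend continuously on the data, and higher regularity persists; see \cite{DMS} and \cite[Theorem 1.2]{KM26}.

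\medskip

The second is the free surface Euler system, with gravity and depth equal to one and surface tension $\tau\ge0$. The potential $\phi$ is harmonic in $\{(x,z)\in\R^2\times\R:-1<z<\eta(t,x)\}$, it satisfies $\phi_z=0$ at $z=-1$, and on $z=\eta$
\begin{equation}\label{ww}
\eta_t=\phi_z-\nabla\eta\cdot\nabla\phi,\qquad
\phi_t+\tfrac12|\nabla_{x,z}\phi|^2+\eta=\tau\dv\frac{\nabla\eta}{\langle\nabla\eta\rangle}.
\end{equation}
Here $\nabla=\nabla_x$ and $\langle y\rangle=(1+|y|^2)^{1/2}$. The motion is determined by $\eta$ and $u:=\nabla\psi$, where $\psi=\phi|_{z=\eta}$ (see \cite{Lannes}). The energy density is
\begin{equation}\label{e2}
e=\frac12\int_{-1}^\eta|\nabla_{x,z}\phi|^2dz+\frac12\eta^2+\tau\big(\langle\nabla\eta\rangle-1\big).
\end{equation}

The dispersion relations of \eqref{abcd} and \eqref{ww} are, respectively,
\begin{equation}\label{omega}
\omega(k)=\frac{k(1-ak^2)^{1/2}(1-ck^2)^{1/2}}{1+bk^2},\qquad
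\omega(k)=\big((1+\tau k^2)\,k\tanh k\big)^{1/2},
\end{equation}
where $k=|\xi|$. Linear waves travel at the group velocity $\omega'(k)$. If it has a positive lower bound, they leave behind an expanding disc of calm water, as one sees after dropping a stone in a pond \cite{Whitham}. We ask whether small nonlinear waves of finite energy do the same.

\subsection{Dispersion and decay}
For pure gravity waves, dispersive estimates yield global solutions; see \cite{Wang} for localized data in finite depth, and the recent work \cite{IPT} on nonlocalized data. They cannot answer our question in general, for the following reasons.
\begin{itemize}
\item The nonlinearities are quadratic, and data of finite energy come with no rate of linear decay.
\item For many values of the parameters $\omega$ has an inflection point, which weakens dispersion.
\item For $\tau>\frac13$, system \eqref{ww} has small fully localized solitary waves \cite{GS,BGSW}, and these do not scatter.
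\end{itemize}

In one horizontal dimension, virial identities bypass these obstacles. Decay for the $abcd$ system was first proved in \cite{KMPP}. Kwak and Mu\~noz \cite{KM} then refined the argument. They combine a localized momentum with a correction term, pass to canonical variables, and complete squares. For $a=c$, the resulting form is coercive exactly when the group velocity does not vanish. For water waves in one horizontal dimension, Alazard, Ifrim and Tataru proved Morawetz inequalities for solutions that stay small in suitable norms, without surface tension \cite{AIT1} and at low Bond number \cite{AIT2}.

In the plane, the closest result is the following one.

\begin{theorem}[Radial decay, Kwak and Mu\~noz \cite{KM26}]\label{old}
Assume $-a,-c>b/9$. For every radial solution of \eqref{abcd} that is small in $H^1$, and every $R>0$, one has $\|(\eta,u)(t)\|_{H^1(|x|<R)}\to0$ as $t\to\infty$. Along a sequence of times, $R$ can be replaced by $t/\log^\beta t$, for any $\beta>0$.
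\end{theorem}

The role of symmetry is easy to locate. A bounded Morawetz weight behaves like $x/|x|$ at infinity. Its derivative has size $1/|x|$ but rank one, so the quadratic part of the virial does not control outgoing waves there. The cubic part has size $\int|u|^3/|x|$. For radial solutions, the pointwise bound $|u|\lesssim|x|^{-1/2}$ makes it harmless. For a wave that stays concentrated at distance $|x|\sim t$, it is of order $1/t$, which is not integrable in time.

\section{New results}

Three questions arise from Theorem \ref{old}. The first is raised in \cite{KM26}.
\begin{itemize}
\item Does decay hold without radial symmetry, and beyond the range $-a,-c>b/9$?
\item Does it hold on discs that grow linearly, and for all large times?
\item Is there a similar statement for the Euler system \eqref{ww}?
\end{itemize}
We answer the first two completely in the range of positive group velocity. We answer the third under an a priori regularity bound.

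\begin{definition}[Minimal group velocity]
For $\omega$ as in \eqref{omega}, we set $v_*:=\inf_{k>0}\omega'(k)$.
\end{definition}

For \eqref{abcd}, differentiation shows that $v_*>0$ if and only if
\begin{equation}\label{cond}
abc\,k^6+3ac\,k^4-(b+2a+2c)k^2+1>0\quad\hbox{for all }k\ge0.
\end{equation}
For \eqref{ww}, one has $v_*>0$ if $\tau>0$, and $v_*=0$ if $\tau=0$.

\begin{theorem}[Decay for the planar $abcd$ system]\label{TH1}
Let $a,c<0<b$ satisfy \eqref{cond}, and let $0<v<v_*$. There is $\ve_0>0$ such that every solution of \eqref{abcd} with $\|(\eta,u)(0)\|_{H^1}\le\ve_0$ satisfies
\[
\lim_{t\to\pm\infty}\|(\eta,u)(t)\|_{H^1(|x|<v|t|)}=0.
\]
\end{theorem}

\begin{remark}[Range of parameters and speeds]
If $a=c$, condition \eqref{cond} reads $-a>b/9$. The polynomial increases with $-a$ and $-c$, so \eqref{cond} covers the range of Theorem \ref{old}. It also holds whenever $-(a+c)\ge b/2$, even if one of $a,c$ is close to zero. The speed $v_*$ is the natural limit, since the conclusion fails for the linearized system when $v>v_*$.
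\end{remark}

\begin{theorem}[Decay for three-dimensional water waves]\label{TH2}
Let $\tau\ge0$ and $M_0>0$. If $\tau>0$, let $R(t)=vt$ with $0<v<v_*$. If $\tau=0$, let $R(t)=t/\log^2t$. There is $\ve_0>0$ such that every solution $(\eta,u)\in C([0,\infty);H^{60})$ of \eqref{ww} with
\begin{equation}\label{apriori}
\sup_{t\ge0}\|(\eta,u)(t)\|_{H^{60}}\le M_0,\qquad \int e(0,x)\,dx\le\ve_0^2,
\end{equation}
satisfies
\[
\lim_{t\to\infty}\int_{|x|<R(t)}e(t,x)\,dx=0.
\]
\end{theorem}

\begin{remark}[On the a priori bound]
Theorem \ref{TH2} is conditional: global existence and the first bound in \eqref{apriori} are assumed, not proved. The results of \cite{AIT1,AIT2} are also conditional, with much weaker norms. We have not tried to lower the index $60$. Theorem \ref{TH1} is unconditional.
\end{remark}

A nonzero solution that is periodic in a moving frame keeps a fixed amount of energy in a moving disc. Hence the following holds.

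\begin{corollary}[No slow breathers]
Let $(\eta,u)$ be as in Theorem \ref{TH1}, or as in Theorem \ref{TH2} with $\tau>0$. If $(\eta,u)(t+t_0,x)=(\eta,u)(t,x-x_0)$ with $|x_0|<vt_0$, then $(\eta,u)\equiv0$. For $\tau=0$ the same is true with $x_0=0$.
\end{corollary}

The proofs follow the scheme of \cite{KM}: a localized momentum, a correction term, a quadratic form governed by the group velocity, and a local energy identity to pass to the limit. To handle the cubic terms we let the weight depend on the solution. During a time interval $[T,2T]$, the points where the amplitude exceeds a small negative power of $T$ sweep an area much smaller than $T^2$. We perturb the Morawetz weight by a negative power of $T$ in $L^\infty$. Up to integrable errors, its symmetric gradient stays nonnegative and becomes \emph{a multiple of the identity} on the swept set. There the quadratic part controls the full energy and absorbs the cubic terms. Elsewhere the amplitude is so small that very little positivity is needed.

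The perturbation uses two classical facts. One is the existence of invariant measures in periodic homogenization \cite{BLP}. The other is an $L^2$ bound for such measures in the plane, dual to estimates of Alexandrov and Talenti \cite{Talenti}. The construction was suggested by Alberti's rank one theorem \cite{Alberti} and by Serre's compensated integrability \cite{Serre}, although neither result is used.

\subsection*{Organization of this paper}
Section \ref{S3} states a general decay result, Theorem \ref{TH0}. The weight is constructed in Section \ref{S4}, and Theorem \ref{TH0} is proved in Section \ref{S5}. Sections \ref{S6} and \ref{S7} deduce Theorems \ref{TH1} and \ref{TH2}.

\section{Preliminaries}\label{S3}

Integrals are over $\R^2$ unless stated otherwise, repeated indices $i,j$ are summed, and $D=-i\nabla$. For a vector field $X$ we write $S=\sym\nabla X$, that is, $S_{ij}=\frac12(\partial_iX_j+\partial_jX_i)$.

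\subsection{Fourier multipliers}
We identify a symbol $q(\xi)$ with the operator $q(D)$. Let $\mathcal S^m$ be the class of symbols with $|\partial^\alpha q|\le C_\alpha\langle\xi\rangle^{m-|\alpha|}$. For $0<\kappa\le1$, let $\mathcal S^0_\kappa\supset\mathcal S^0$ be the class with $|\partial^\alpha q|\le C_\alpha(\kappa+|\xi|)^{-|\alpha|}$. Symbols may take values in the bounded operators between Hilbert spaces.

\begin{lemma}[Moving a multiplier across a weight]\label{L1}
Let $q\in\mathcal S^0_\kappa$, and let $\vp$ be bounded and Lipschitz. Then
\begin{equation}\label{comm}
\|[q,\vp]\|_{L^2\to L^2}\lesssim\kappa^{-1}\|\nabla\vp\|_\infty .
\end{equation}
If $q$ is scalar and $\vp\ge0$, then
\begin{equation}\label{wb}
\int\vp|qf|^2\lesssim\int\vp|f|^2+\kappa^{-1}\|\nabla\vp\|_\infty\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Split $q$ into pieces supported in $|\xi|\lesssim\kappa$ and in $|\xi|\sim2^p\kappa$, $p\ge1$. Their kernels $k_p$ satisfy $\||x|k_p\|_1\lesssim(2^p\kappa)^{-1}$, so Young's inequality gives \eqref{comm}. Next, with $C=1+\sup|q|^2$, write $C=|q|^2+\tilde q^{\,2}$, where $\tilde q\in\mathcal S^0_\kappa$ is positive. By \eqref{comm}, $\int\vp(|qf|^2+|\tilde qf|^2)=C\int\vp|f|^2$ up to the error in \eqref{wb}.
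\end{proof}

Let $K(x)=\langle x\rangle^{-4}$. Given $Z$ with $\|Z\|_2\le1$, we define its \emph{local mass}
\[
\rho:=K*|Z|^2,\qquad\hbox{so that}\quad \rho\le\|Z\|_2^2,\quad \int\rho\lesssim1.
\]
We write $f=\Ol(\rho^\theta)$ if $\|f\|_{L^2(B(x,1))}\lesssim\rho(x)^\theta$ for all $x$. In particular $Z=\Ol(\rho^{1/2})$.

\begin{lemma}[Local bounds]\label{L2}
One has $\rho(y)\lesssim\langle x-y\rangle^4\rho(x)$ and $K*\rho\lesssim\rho$. Moreover:
\begin{enumerate}
\item If $q\in\mathcal S^0$ and $f=\Ol(\rho^\theta)$, then $qf=\Ol(\rho^\theta)$. In particular, $K*|qZ|^2\lesssim\rho$.
\item If $\theta\ge1$ and $\int_{B(x,1)}|f|\lesssim\rho(x)^\theta$ for all $x$, then $\int|\vp f|\lesssim\int|\vp|\rho^\theta+\|\nabla\vp\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two bounds follow from Peetre's inequality and $K*K\lesssim K$. Item (1) follows from them, because $q$ is bounded on $L^2$ and its kernel decays faster than any power away from the origin. For (2), multiply the hypothesis by $|\vp(x)|$, integrate in $x$, and use $\|f\|_1\lesssim1$.
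\end{proof}

\subsection{Canonical variables and a general decay result}
Both models will be written in variables $Z=(\zeta,w)\in\R\times\R^2$ in which the quadratic energy is $\frac12\|Z\|_2^2$. We now list the structure they share.

Let $V>0$, the phase velocity, be a smooth radial elliptic symbol with order in $[-\frac12,\frac12]$ and $V(0)=1$. Set $\omega=kV$ and $v_*=\inf\omega'$, and assume that
\begin{equation}\label{n}
n:=\frac{\omega'}{V}=1+\frac{\xi\cdot\nabla V}{V}\ge n_0>0 .
\end{equation}
Note that $n\in\mathcal S^0$. Let $A\in\mathcal S^{-2}$ and $B\in\mathcal S^0$ be real radial symbols with
\begin{equation}\label{AB}
B+|\xi|^2A=n .
\end{equation}
In particular $B(0)=1$. For a field $S$ of symmetric matrices, put
\begin{equation}\label{Q}
\mathcal Q_S[Z]:=\int S_{ij}\big(w_i\,Bw_j+\zeta\,AD_iD_j\zeta\big)+\frac12\int(\tr S)\big(\zeta^2-|w|^2\big).
\end{equation}

\begin{definition}[Admissible flows]\label{adm}
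Let $Z=(\zeta,w)\in C([0,\infty);L^2)$, with $\curl w=0$ and $\|Z(t)\|_2\le1$. We call $Z$ admissible, with constant $M$, if the following hold.
\begin{enumerate}
\item[(H1)] \emph{Equations.} One has $\|V^{-1}w\|_2\le M$ and
\[
\zeta_t+\dv V(w+F)=0,\qquad w_t+\nabla V(\zeta+G)=0,
\]
where $\|(F,G)(t)\|_{L^2(B(x,1))}\le M\rho(t,x)^{3/4}$.
\item[(H2)] \emph{Energy.} There is a function $\mathfrak e$ with $M^{-1}\rho\le\mathfrak e\le M\rho$ such that $|\frac d{dt}\int\vp\,\mathfrak e|\le M\|\nabla\vp\|_\infty$ for all $\vp\in C_c^\infty(\R^2)$.
\item[(H3)] \emph{Momentum.} For each field $X(x)$, bounded with all its derivatives, there is a Lipschitz function $\mathcal I_X(t)$, linear in $X$, such that
\[
\Big|\mathcal I_X-\int X\cdot\zeta\,V^{-1}w\Big|\le M\|\nabla X\|_\infty,\qquad
\Big|\frac d{dt}\mathcal I_X-\mathcal Q_S[Z]\Big|\le M\Big(\int|S|\rho^{5/4}+\|\nabla^2X\|_\infty\Big).
\]
\end{enumerate}
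\end{definition}

It is essential that the nonlinear error in (H3) involves only the symmetric part of $\nabla X$. In the applications this comes from invariance under rotations.

\begin{theorem}[Decay of admissible flows]\label{TH0}
Let $R(t)=t/\log^2t$, or let $R(t)=vt$ with $0<v<v_*$. There is $\ve>0$, depending only on $V,A,B,M$ and $v$, such that every admissible flow with $\sup_t\|Z(t)\|_2\le\ve$ satisfies
\[
\lim_{t\to\infty}\int_{|x|<R(t)}\rho(t,x)\,dx=0 .
\]
\end{theorem}

\section{A weight adapted to the solution}\label{S4}

In Sections \ref{S4} and \ref{S5}, $Z$ is admissible and $\|Z(t)\|_2\le\ve\le1$.

\subsection{Preliminary setting}
If $R(t)=vt$, fix $v'\in(v,v_*)$ and put $\la(t)=v't$. Otherwise put $\la(t)=3t/\log^2t$. In both cases $R=s_1\la$ with $s_1<1$. Fix $s_0\in(s_1,1)$ and a smooth concave $\Phi$ with $\Phi(s)=s$ on $[0,s_0]$ and $\Phi'=0$ on $[1,\infty)$. The basic weight is
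\[
X_0(t,x):=\Phi\Big(\frac{|x|}{\la(t)}\Big)\frac x{|x|}.
\]
Let $e_\theta=x^\perp/|x|$, $\mu_0=\la^{-1}\Phi'(|x|/\la)$ and $\Theta=|x|^{-1}\Phi(|x|/\la)-\mu_0$. Then
\begin{equation}\label{X0}
\nabla X_0=\mu_0I+\Theta\,e_\theta\otimes e_\theta,\qquad|\partial_tX_0|\le\la'\mu_0 .
\end{equation}
By concavity $\Theta\ge0$. Also $\Theta=0$ for $|x|\le s_0\la$, and $|\partial_{t,x}^\alpha\Theta|\lesssim\la^{-1-|\alpha|}$.

We work on an interval $[T,2T]$ with $T$ large, and use the scales
\begin{equation}\label{scales}
\sigma=T^{-1/1000},\qquad\kappa=T^{-7/10},\qquad\ell=T^{9/10},\qquad L=T^{24/25}.
\end{equation}

\begin{lemma}[The concentration set is thin]\label{L3}
The set
\[
\mathcal B:=\{x\in\R^2:\ \rho(t,x)\ge\sigma^5\hbox{ for some }t\in[T,2T]\}
\]
can be covered by $O(T\sigma^{-10}\ell^{-1})$ discs of radius $4\ell$.
\end{lemma}

\begin{proof}
If $\rho(t,x)\ge\sigma^5$, then $\int_{B(x,1)}\mathfrak e(t)\gtrsim\sigma^5$ by Lemma \ref{L2}. Apply (H2) to a cutoff equal to one on $B(x,\ell)$ and supported in $B(x,2\ell)$. We get $\int_{B(x,2\ell)}\mathfrak e(t')\gtrsim\sigma^5$ for $|t'-t|\le c_0\sigma^5\ell$, with $c_0>0$ small.

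Take a grid in $[T,2T]$ with step $c_0\sigma^5\ell$. It has $O(T\sigma^{-5}\ell^{-1})$ points, and every $x\in\mathcal B$ satisfies the last bound at some grid time. Fix a grid time, and take a maximal $4\ell$-separated family of such points $x$. Since $\int\mathfrak e\lesssim1$, it has $O(\sigma^{-5})$ elements. The discs of radius $4\ell$ around all these elements cover $\mathcal B$.
\end{proof}

\subsection{A periodic corrector}
The next lemma is the key step. It turns the rank one strain $\diag(1,0)$ into a multiple of the identity on any prescribed set of small measure, namely on $\{\beta=1\}$.

\begin{lemma}\label{L4}
Let $\beta$ be smooth on $\mathbb T^2=\R^2/\mathbb Z^2$, with $\sigma\le\beta\le1$. There are a smooth function $m\ge0$ and a smooth vector field $Y$ on $\mathbb T^2$, and a constant $\bar\beta$, such that
\begin{equation}\label{corr}
\diag(1,\bar\beta)+\sym\nabla Y=\diag(m,\beta m),\qquad
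0\le\bar\beta\le\sigma+|\{\beta>\sigma\}|^{1/2},\qquad\|Y\|_\infty\le9 .
\end{equation}
\end{lemma}

\begin{proof}
Integrals in this proof are over $\mathbb T^2$. The elliptic operator $\mathcal L=\beta\partial_1^2+\partial_2^2$ has index zero. Its kernel consists of the constants, by the maximum principle. Hence the kernel of $\mathcal L^*$ is spanned by one smooth function $m$. If $m$ changed sign, there would be a smooth $f>0$ with $\int fm=0$, and thus a solution of $\mathcal Lg=f$. This is impossible at a maximum of $g$. So we may take $m\ge0$ with $\int m=1$. Put $\bar\beta=\int\beta m\le1$.

In terms of Fourier coefficients, $\mathcal L^*m=0$ reads
\begin{equation}\label{SV}
p_1^2\,\widehat{\beta m}(p)+p_2^2\,\widehat m(p)=0,\qquad p\in\mathbb Z^2 .
\end{equation}
For $p\ne0$, this says that the quadratic form of $\diag(\widehat m(p),\widehat{\beta m}(p))$ vanishes on $p^\perp$. This matrix therefore equals $\sym(2\pi i\,p\otimes\widehat Y(p))$ for a unique vector $\widehat Y(p)$. With $\widehat Y(0)=0$, we obtain a smooth real field $Y$ of mean zero that satisfies the identity in \eqref{corr}.

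By \eqref{SV}, $\widehat m(p)\,\overline{\widehat{\beta m}(p)}\le0$ for $p\neq0$. Parseval's identity gives $\int\beta m^2\le\bar\beta\le1$. Consequently
\[
\bar\beta\le\sigma+\int_{\{\beta>\sigma\}}\beta m\le\sigma+|\{\beta>\sigma\}|^{1/2}.
\]

Finally, view $Y$ as a periodic field on $\R^2$. Since $\sym\nabla Y\ge-I$,
\[
(Y(x)-Y(x'))\cdot(x-x')\ge-|x-x'|^2 .
\]
Write $Y(x)-Y(x')=d\,\mathbf e$ with $d\ge0$ and $|\mathbf e|=1$. After translating $x'$ by an element of $\mathbb Z^2$, we may assume $|x-x'+2\mathbf e|\le1$. The left-hand side is then at most $-d$, and the right-hand side is at least $-9$. Thus $d\le9$. Since $Y$ has mean zero, $|Y|\le9$.
\end{proof}

\subsection{Construction of the weight}

\begin{proposition}\label{P1}
For $T$ large there are a smooth field $X$ and smooth functions $\mu,\nu\ge0$ on $[T,2T]\times\R^2$ such that, with $S=\sym\nabla X$,
\begin{gather}
|\partial_{t,x}^\alpha X|\lesssim_\alpha\ell^{-|\alpha|},\qquad|X-X_0|\lesssim\sigma,\qquad|\partial_t(X-X_0)|\lesssim\sigma/\la,\label{W1}\\
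(\mu-C\sigma/\la)I\le S\le(\nu+C\sigma/\la)I,\label{W2}\\
\max(\mu_0,\sigma\nu)\le\mu\le\nu\lesssim\ell^{-1},\qquad|\nabla\mu|+|\nabla\nu|\lesssim\ell^{-2},\label{W3}\\
\nu\rho^{1/4}\le\ve^{1/2}\mu .\label{W4}
\end{gather}
\end{proposition}

\begin{proof}
Take a smooth partition of unity $\{\vp_p(x/|x|)\}$ on the circle, subordinate to arcs of length $O(\sigma)$ with bounded overlap. Choose unit vectors $e_p$ with $e_\theta=e_p+O(\sigma)$ on the support of $\vp_p$.

Fix $p$, use coordinates along $(e_p,e_p^\perp)$, and project the discs of Lemma \ref{L3} to the torus $\R^2/L\mathbb Z^2$. Choose a smooth $\beta$ with values in $[\sigma,1]$. We take $\beta=1$ on the concentric discs of radius $5\ell$, and $\beta=\sigma$ outside those of radius $6\ell$. By \eqref{scales}, the relative measure of $\{\beta>\sigma\}$ is
\[
O(T\sigma^{-10}\ell L^{-2})=O(T^{-1/100})=O(\sigma^2).
\]
Apply Lemma \ref{L4}, rescaled to period $L$. Then convolve $Y$, $m$ and $\beta m$ with a nonnegative mollifier supported in $B(0,\ell)$. This gives $Y_p$, $\nu_p$ and $\mu_p$, independent of time, with $|\partial^\alpha Y_p|\lesssim L\ell^{-|\alpha|}$ and
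\begin{equation}\label{Yp}
e_p\otimes e_p+\sym\nabla Y_p=\nu_p\,e_p\otimes e_p+(\mu_p-\bar\beta_p)\,e_p^\perp\otimes e_p^\perp,\qquad 0\le\bar\beta_p\lesssim\sigma .
\end{equation}
We have $\sigma\nu_p\le\mu_p\le\nu_p$ everywhere, and $\mu_p=\nu_p$ on $\mathcal B$. By \eqref{Yp}, both functions are $O(L/\ell)$, with gradients $O(L/\ell^2)$. Define
\[
X=X_0+\Theta\sum_p\vp_pY_p,\qquad\mu=\mu_0+\Theta\sum_p\vp_p\mu_p,\qquad\nu=\mu_0+\Theta\sum_p\vp_p\nu_p .
\]
We have $|\partial_{t,x}^\alpha(\Theta\vp_p)|\lesssim\la^{-1}(\sigma\la)^{-|\alpha|}$ and $\ell\le L\le\sigma^2\la$. This gives \eqref{W1} and \eqref{W3}. Together with \eqref{X0} and \eqref{Yp}, it also gives
\[
S=\mu_0I+\Theta\sum_p\vp_p\big(\nu_p\,e_p\otimes e_p+\mu_p\,e_p^\perp\otimes e_p^\perp\big)+O(\sigma/\la),
\]
which implies \eqref{W2}. On $\mathcal B$ we have $\mu=\nu$ and $\rho\le\ve^2$. Outside $\mathcal B$ we have $\nu\rho^{1/4}\le\sigma^{1/4}\mu$. So \eqref{W4} holds once $\sigma\le\ve^2$.
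\end{proof}

\section{Virial estimates: Proof of Theorem \ref{TH0}}\label{S5}

\subsection{Preliminaries}
Let $\delta=1/2000$. On $[T,2T]$, we call a quantity \emph{negligible} if it is $O(T^{-1-\delta})$, with a constant independent of $T$. We write $\simeq$ for equality up to negligible terms. By \eqref{scales}, the quantities
\begin{equation}\label{negl}
\sigma/\la,\qquad\kappa^{-1}\sigma^{-2}\ell^{-2},\qquad\kappa^{3/2},\qquad\kappa^{1/4}\ell^{-1}
\end{equation}
are negligible.

The weights $S$, $\partial_tX$, $\partial_tX_0$, $\mu$ and $\nu^2/\mu$ have Lipschitz constants $O(\sigma^{-2}\ell^{-2})$. For the last one this follows from \eqref{W3}, with the value $0$ where $\mu=0$. By \eqref{comm}, \emph{a multiplier in $\mathcal S^0_\kappa$ can be moved across any of these weights at negligible cost}.

Fix smooth radial functions $\chi,\tilde\chi$ with $\chi^2+\tilde\chi^2=1$, $\chi=1$ on $|\xi|\le1$, and $\chi=0$ on $|\xi|\ge2$. For any function $f$, set $f^l=\chi(D/\kappa)f$ and $f^h=\tilde\chi(D/\kappa)f$.

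\subsection{Low frequencies}
By (H1), $(F,G)$ is bounded in $L^{4/3}\cap L^2$. By Bernstein's inequality, the nonlinear terms in (H1), restricted to frequencies $|\xi|\lesssim\kappa$, are $O(\kappa^{3/2})$ in $L^2$. The linear flow is unitary and commutes with multipliers. Hence, for any bounded symbol $q$ supported in $|\xi|\lesssim\kappa$,
\begin{equation}\label{low}
\|qZ(t)\|_2\le\|qZ(0)\|_2+CT^{-1/20},\qquad0\le t\le2T .
\end{equation}

Since $V=1+O(|\xi|^2)$ near the origin, both $\zeta^l_t+\dv w^l$ and $w^l_t+\nabla\zeta^l$ are $O(\kappa^{3/2})$ in $L^2$. Let
\[
\mathcal K(t):=\int X\cdot\zeta^lw^l .
\]
Integrating by parts and using $\curl w^l=0$, we get
\begin{equation}\label{dK}
\begin{aligned}
\mathcal K'&\simeq\int S_{ij}w_i^lw_j^l+\frac12\int(\tr S)\big((\zeta^l)^2-|w^l|^2\big)+\int\partial_tX\cdot\zeta^lw^l\\
&\simeq\mathcal Q_S[Z^l]+\int\partial_tX\cdot\zeta^l\,V^{-1}w^l .
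\end{aligned}
\end{equation}
The second line holds because $B-1$, $|\xi|^2A$ and $V^{-1}-1$ are $O(\kappa^2)$ for $|\xi|\le2\kappa$.

\subsection{The correction term}
The Fourier transforms of $Z^h$, $F^h$ and $G^h$ vanish for $|\xi|<\kappa$. On these functions, $\hat\xi=\xi/|\xi|$ and $\mathcal R=\nabla|D|^{-1}$ act as multipliers in $\mathcal S^0_\kappa$. Put
\[
y=\zeta^h,\qquad\vartheta=-\mathcal R\cdot w^h,\qquad f=-\mathcal R\cdot F^h,\qquad g=G^h .
\]
Then $w^h=\mathcal R\vartheta$, and (H1) becomes
\begin{equation}\label{osc}
y_t=\omega(\vartheta+f),\qquad\vartheta_t=-\omega(y+g).
\end{equation}
Let $q_{ij}=(B-\frac n2)\hat\xi_i\hat\xi_j-\frac12\delta_{ij}$. By \eqref{AB},
\[
B\hat\xi_i\hat\xi_j-\tfrac12\delta_{ij}=\tfrac n2\hat\xi_i\hat\xi_j+q_{ij},\qquad
A\xi_i\xi_j+\tfrac12\delta_{ij}=\tfrac n2\hat\xi_i\hat\xi_j-q_{ij}.
\]
Moving multipliers in \eqref{Q}, we obtain
\begin{equation}\label{Qh}
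\mathcal Q_S[Z^h]\simeq\mathcal P+\int S_{ij}\big(\vartheta\,q_{ij}\vartheta-y\,q_{ij}y\big),
\end{equation}
where
\[
\mathcal P:=\frac12\int S_{ij}\Big((\sqrt n\,w_i^h)(\sqrt n\,w_j^h)+(\sqrt n\,\mathcal R_iy)(\sqrt n\,\mathcal R_jy)\Big).
\]
The last term in \eqref{Qh} has no sign. We remove it with
\[
\mathcal J(t):=\int S_{ij}\,y\;\omega^{-1}q_{ij}\vartheta .
\]
Let $r\in[\frac12,\frac32]$ be the order of $\omega$. Then $\|\omega^{-1}q_{ij}\vartheta\|_{H^r}\lesssim\kappa^{-1}$, so
\begin{equation}\label{Jb}
|\mathcal J|\lesssim\kappa^{-1}\ell^{-1}=T^{-1/5}.
\end{equation}
Moreover $\|[\omega,S_{ij}]\|_{H^r\to L^2}\lesssim\ell^{-2}$. Indeed, $\omega$ is the sum of a symbol in $\mathcal S^r$ and of $|\xi|$ times a function in $C_c^\infty$. For the first part, use the symbolic calculus and \eqref{W1}. For the second, use Calder\'on's estimate $\|[|D|,\vp]\|_{L^2\to L^2}\lesssim\|\nabla\vp\|_\infty$ \cite{Calderon} and \eqref{comm}. Since also $|\partial_tS|\lesssim\ell^{-2}$, equations \eqref{osc} give
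\begin{equation}\label{dJ}
\mathcal J'\simeq\int S_{ij}\big(\vartheta\,q_{ij}\vartheta-y\,q_{ij}y\big)+\int S_{ij}\big(f\,q_{ij}\vartheta-y\,q_{ij}g\big).
\end{equation}

\subsection{A coercivity property}
Our virial functional on $[T,2T]$ is
\[
\mathcal H(t):=\mathcal I_{X(t)}(t)-\mathcal J(t)-\mathcal K(t).
\]
It is bounded independently of $T$.

\begin{proposition}\label{P2}
There are $\ve,c_1>0$ such that, for all large $T$ and almost all $t\in[T,2T]$,
\[
\mathcal H'(t)\ge c_1\int\mu|Z^h|^2-\frac C{t\log^2t}.
\]
\end{proposition}

\begin{proof}
Write $\mathcal D=\int\mu|Z^h|^2$. All inequalities between integrals in this proof hold up to negligible terms.

Since $\chi^2+\tilde\chi^2=1$, moving multipliers gives $\mathcal Q_S[Z]\simeq\mathcal Q_S[Z^l]+\mathcal Q_S[Z^h]$. The term $\mathcal I_{\partial_tX}\simeq\int\partial_tX\cdot\zeta\,V^{-1}w$ splits in the same way. By (H3), \eqref{dK}, \eqref{Qh}, \eqref{dJ}, \eqref{W1} and \eqref{W2},
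\begin{equation}\label{dH}
\mathcal H'\ge\mathcal P+\int\partial_tX_0\cdot y\,V^{-1}w^h-C\mathcal N,
\end{equation}
where
\[
\mathcal N:=\int\nu\rho^{5/4}+\sum_{i,j}\int\nu\big(|f||q_{ij}\vartheta|+|y||q_{ij}g|\big).
\]

\emph{Quadratic terms.} By \eqref{W2} and $\sum_i\mathcal R_i^*\mathcal R_i=1$,
\[
\mathcal P\ge\frac12\int\mu\big(|\sqrt n\,w^h|^2+|\sqrt n\,\mathcal Ry|^2\big)\simeq\frac12\int\mu\,|\sqrt n\,Z^h|^2 .
\]
Suppose first that $\la=v't$. Then $V\ge v_*$, so $V^{-1/2}\in\mathcal S^0$. By \eqref{X0},
\[
\Big|\int\partial_tX_0\cdot y\,V^{-1}w^h\Big|\simeq\Big|\int\partial_tX_0\cdot(V^{-1/2}y)(V^{-1/2}w^h)\Big|\le\frac{v'}2\int\mu\,|V^{-1/2}Z^h|^2 .
\]
The group velocity enters through
\[
n-\frac{v'}V=n\Big(1-\frac{v'}{\omega'}\Big)\ge n_0\Big(1-\frac{v'}{v_*}\Big)=:8c_1>0 .
\]
Thus $n=v'/V+4c_1+\tilde q^{\,2}$ for some real $\tilde q\in\mathcal S^0$. Completing the square, the first two terms in \eqref{dH} add up to at least $2c_1\mathcal D$.

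Suppose now that $\la=3t/\log^2t$. Completing the square in the same way gives $\mathcal P\ge\frac{n_0}4\mathcal D$. By \eqref{X0} and (H1),
\[
\Big|\int\partial_tX_0\cdot y\,V^{-1}w^h\Big|\le\frac{n_0}8\int\mu_0y^2+C\frac{(\la')^2}\la\le\frac{n_0}8\mathcal D+\frac C{t\log^2t}.
\]
In this case we take $c_1=n_0/16$.

\emph{Nonlinear terms.} Bernstein's inequality gives $|Z-Z^h|\lesssim\kappa$. So $\rho\lesssim K*|Z^h|^2$ wherever $\rho\ge\kappa$. The set $\{\rho<\kappa\}$ contributes $O(\kappa^{1/4}\ell^{-1})$ to $\int\nu\rho^{5/4}$, which is negligible. By \eqref{W4},
\begin{equation}\label{N1}
\int\nu\rho^{5/4}\lesssim\ve^{1/2}\int\mu\,\big(K*|Z^h|^2\big)\simeq\ve^{1/2}\|K\|_1\mathcal D .
\end{equation}
The last step uses $|x|K\in L^1$. Next, by \eqref{wb}, (H1), Lemma \ref{L2}, \eqref{W4} and \eqref{N1},
\[
\int\frac{\nu^2}\mu\big(f^2+|q_{ij}g|^2\big)\lesssim\int\frac{\nu^2}\mu\rho^{3/2}\le\ve^{1/2}\int\nu\rho^{5/4}\lesssim\ve\mathcal D .
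\]
Also $\int\mu(y^2+|q_{ij}\vartheta|^2)\lesssim\mathcal D$ by \eqref{wb}. The Cauchy--Schwarz inequality now gives $\mathcal N\le C\ve^{1/2}\mathcal D$, with $C$ independent of $\ve$ and $T$. We conclude by fixing $\ve$ small.
\end{proof}

\subsection{End of proof of Theorem \ref{TH0}}
Let $T_p=2^p$ with $p$ large. Denote by $\mathcal H_p$ and $\kappa_p$ the functional and the frequency attached to $[T_p,T_{p+1}]$, and let $\chi_p=\chi(D/\kappa_p)$. We claim that
\begin{equation}\label{jump}
\sum_p|\mathcal H_p(T_{p+1})-\mathcal H_{p+1}(T_{p+1})|<\infty .
\end{equation}
By \eqref{Jb}, \eqref{W1} and (H3), we may drop $\mathcal J$ and replace $X$ by $X_0$, with errors $O(T_p^{-\delta})$. What remains is
\[
\int X_0\cdot\big((\pi_p\zeta)(\chi_pw)+(\chi_{p+1}\zeta)(\pi_pw)\big),\qquad\pi_p:=\chi_p-\chi_{p+1}.
\]
Let $\tilde\pi_p$ be a cutoff to $|\xi|\sim\kappa_p$ with $\tilde\pi_p\pi_p=\pi_p$. Moving $\tilde\pi_p$ across $X_0$ costs $O(\kappa_p^{-1}\la^{-1})$. By \eqref{low}, the last integral is therefore bounded by
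\[
C\|\tilde\pi_pZ(T_{p+1})\|_2^2+CT_p^{-\delta}\lesssim\|\tilde\pi_pZ(0)\|_2^2+T_p^{-\delta}.
\]
The supports of the $\tilde\pi_p$ have bounded overlap, and \eqref{jump} follows.

Integrate Proposition \ref{P2} over each interval and sum. Since $\mathcal H_p$ is uniformly bounded and $\mu\ge\mu_0$, we obtain, for some $T_*$,
\begin{equation}\label{int}
\int_{T_*}^\infty\frac1{\la(t)}\int_{|x|<s_0\la(t)}|Z^h|^2\,dx\,dt<\infty .
\end{equation}
Moreover, $\|Z(t)-Z^h(t)\|_2\to0$ by \eqref{low}.

Assume that $\int_{|x|<s_1\la(t_p)}\rho(t_p)\ge\gamma>0$ along a sequence $t_p\to\infty$, and fix $s_2\in(s_1,s_0)$. By (H2) there is $\gamma'\in(0,1)$, independent of $p$, such that
\[
\int_{|x|<s_2\la(t_p)}\rho(t)\ge\gamma'\qquad\hbox{for }t\in I_p:=[t_p,\,t_p+\gamma'\la(t_p)].
\]
Since $K$ is integrable and $\la$ increases to infinity, this gives $\int_{|x|<s_0\la(t)}|Z^h|^2\gtrsim\gamma'$ on $I_p$ for $p$ large. Also $\la(t)\lesssim\la(t_p)$ on $I_p$. So each $I_p$ contributes at least a fixed positive amount to \eqref{int}, a contradiction. \qed

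\section{The $abcd$ system: Proof of Theorem \ref{TH1}}\label{S6}

We check Definition \ref{adm}, with a constant $M$ that is uniform for small data. The identities below are derived for smooth solutions. In time-integrated form they extend to $H^1$ solutions by continuous dependence.

\subsection{Passage to canonical variables}
Set
\[
P=(1-c|\xi|^2)^{1/2},\quad Q=(1-a|\xi|^2)^{1/2},\quad\Lambda=1+b|\xi|^2,\qquad\zeta=P\eta,\quad w=Qu .
\]
Then $V=PQ/\Lambda$ is elliptic of order zero, and \eqref{n} follows from $v_*>0$. The equations in (H1) hold with $F=Q^{-1}(\eta u)$ and $G=\frac12P^{-1}|u|^2$.

The vectors $Z$ and $(\eta,u,\nabla\eta,\nabla u)$ are obtained from each other by multipliers in $\mathcal S^0$. By Lemma \ref{L2} and the embedding $H^1\subset L^4$ on unit discs,
\begin{equation}\label{loc1}
\eta,u,\nabla\eta,\nabla u=\Ol(\rho^{1/2}),\qquad\eta u,\ |u|^2,\ F,\ G=\Ol(\rho).
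\end{equation}
This proves (H1).

\subsection{Local energy}
Let $\mathfrak e=K*e$, with $e$ as in \eqref{e1}. By Lemma \ref{L2}, applied in both directions, the quadratic part of $\mathfrak e$ is comparable to $\rho$. The cubic part is $O(\|Z\|_2\,\rho)$. So $\mathfrak e\sim\rho$ for small data. Put
\[
U=\Lambda^{-1}(u+a\Delta u+\eta u),\qquad\Pi=\Lambda^{-1}\big(\eta+c\Delta\eta+\tfrac12|u|^2\big).
\]
Both are bounded in $H^1$, and $\eta_t=-\dv U$, $u_t=-\nabla\Pi$. Therefore
\[
\begin{aligned}
\partial_te&=\Lambda U\cdot u_t+\Lambda\Pi\,\eta_t-\partial_j(a\,\partial_ju\cdot u_t+c\,\partial_j\eta\,\eta_t)\\
&=\partial_j\Big(-\Pi U_j+b\,\partial_j\Pi\dv U+b(\partial_jU_i-\partial_iU_j)\partial_i\Pi-a\,\partial_ju\cdot u_t-c\,\partial_j\eta\,\eta_t\Big).
\end{aligned}
\]
The flux is bounded in $L^1$, which gives (H2).

\subsection{Virial identity}
Define
\[
\mathcal I_X=\int(X\cdot u)\,\Lambda\eta=\int(X\cdot u)\eta+b\nabla(X\cdot u)\cdot\nabla\eta .
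\]
The first bound in (H3) follows from \eqref{comm} with $\kappa=1$. For the second, we start from
\[
\frac d{dt}\mathcal I_X=-\int(X\cdot u)\dv(u+a\Delta u+\eta u)-\int\eta\,\Lambda(X\cdot\nabla\Pi),
\]
and note that $\Lambda(X\cdot\nabla\Pi)=X\cdot\nabla\Lambda\Pi-2bS_{ij}\partial_i\partial_j\Pi-b\Delta X\cdot\nabla\Pi$. Integrating by parts with $\partial_iu_j=\partial_ju_i$, we find
\[
\begin{aligned}
\frac d{dt}\mathcal I_X={}&\int S_{ij}\Big((1+\eta)u_iu_j-2a\,\partial_iu_j\dv u-c\,\partial_i\eta\,\partial_j\eta-2b\,\partial_i\eta\,\partial_j\Pi\Big)\\
&+\frac12\int(\tr S)\Big(\eta^2-c|\nabla\eta|^2-|u|^2+a(\dv u)^2\Big)+O(\|\nabla^2X\|_\infty).
\end{aligned}
\]
The cubic densities are $\eta u_iu_j$ and $-b\,\partial_i\eta\,\partial_j\Lambda^{-1}|u|^2$. By \eqref{loc1} and Lemma \ref{L2}, they contribute $O(\int|S|\rho^{3/2}+\|\nabla^2X\|_\infty)$.

In the quadratic terms, each factor is a multiplier of order zero applied to $Z$. Moving these across $S$, and using $\nabla\dv w=\Delta w$, we obtain $\mathcal Q_S[Z]+O(\|\nabla^2X\|_\infty)$ with
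\[
B=1-\frac{ak^2}{1-ak^2},\qquad A=-\frac c{1-ck^2}-\frac{2b}{1+bk^2}.
\]
By \eqref{omega}, $B+k^2A=k\omega'/\omega=n$. Hence (H3) holds.

Theorem \ref{TH0} and \eqref{loc1} give the decay as $t\to+\infty$. The symmetry $(t,u)\mapsto(-t,-u)$ gives it as $t\to-\infty$. \qed

\section{Water waves: Proof of Theorem \ref{TH2}}\label{S7}

Constants in this section depend on $\tau$ and $M_0$. By conservation of energy, \eqref{apriori} and interpolation, $\sup_t\|\eta\|_{W^{1,\infty}}$ is small when $\ve_0$ is small.

\subsection{Passage to canonical variables}
Set
\[
P=(1+\tau k^2)^{1/2},\qquad Q=\Big(\frac{\tanh k}k\Big)^{1/2},\qquad\zeta=P\eta,\qquad w=Qu .
\]
Then $V=PQ$ is elliptic of order $\pm\frac12$. Conditions \eqref{n} and \eqref{AB} hold with $n_0=\frac12$ and
\begin{equation}\label{AB2}
B=\frac12+\frac k{\sinh2k},\qquad A=\frac\tau{1+\tau k^2}.
\end{equation}

Let $\Sigma=\R^2\times(-1,0)$. Let $\phi_0$ be the harmonic extension of $\psi$ to $\Sigma$, with Neumann condition at the bottom. With $k=|D|$,
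\[
\nabla\phi_0=\frac{\cosh((z+1)k)}{\cosh k}\,u,\qquad\partial_z\phi_0=-\frac{\sinh((z+1)k)}{k\cosh k}\dv u .
\]
Thus $\nabla_{x,z}\phi_0=\mathcal Ew$, where $\mathcal E\in\mathcal S^0$ takes values in $L^2(-1,0)$. Integration in $z$ gives
\begin{equation}\label{EE}
\mathcal E^*\mathcal Ew=w,\qquad\int_{-1}^0\nabla\phi_0\,dz=Q^2u,\qquad Q^{-2}\int_{-1}^0\frac{\cosh^2((z+1)k)}{\cosh^2k}\,dz=B .
\end{equation}
By Lemma \ref{L2}, applied in both directions,
\begin{equation}\label{rho0}
\rho\sim K*\Big(\eta^2+\tau|\nabla\eta|^2+\int_{-1}^0|\nabla_{x,z}\phi_0|^2dz\Big).
\end{equation}

\subsection{Comparison with the flat strip}
Let $\tilde\phi(x,z)=\phi(x,z+(1+z)\eta)$ and $d=\tilde\phi-\phi_0$. Let $\Sigma_x=B(x,1)\times(-1,0)$.

\begin{lemma}\label{L5}
One has $K*e\sim\rho$, and in particular $\|Z\|_2\lesssim\ve_0$. Moreover, for all $x$,
\[
\|(\eta,\nabla_{x,z}\phi_0,\nabla_{x,z}\tilde\phi)\|_{C^3(\Sigma_x)}\lesssim\rho(x)^{9/20},\qquad
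\|\nabla_{x,z}d\|_{C^3(\Sigma_x)}\lesssim\rho(x)^{17/20}.
\]
\end{lemma}

\begin{proof}
For every $h\in H^1(\Sigma)$ vanishing at $z=0$, one has $\int_\Sigma\mathcal A\nabla_{x,z}\tilde\phi\cdot\nabla_{x,z}h=0$, with a matrix $\mathcal A=I+O(|\eta|+|\nabla\eta|)$. The function $\phi_0$ satisfies the same identity with $\mathcal A=I$, and $d$ vanishes at $z=0$.

Subtract the two identities and take $h=W^2d$, where $W(x')=\langle(x'-x)/R_0\rangle^{-s}$ and $s\in\{2,5\}$. We have $|\nabla W|\le5W/R_0$. For $R_0$ large, Poincar\'e's inequality in $z$ absorbs the terms that contain $\nabla W$. Hence
\begin{equation}\label{ell}
\|W\nabla_{x,z}d\|_{L^2(\Sigma)}\lesssim\big\|W(|\eta|+|\nabla\eta|)\nabla_{x,z}\phi_0\big\|_{L^2(\Sigma)}.
\end{equation}
Take $s=2$. Since $\|\eta\|_{W^{1,\infty}}$ is small, \eqref{ell} and \eqref{rho0} give $K*e\sim\rho$.

It follows that $\eta$, $\nabla_{x,z}\phi_0$ and $\nabla_{x,z}\tilde\phi$ are $O(\rho(x)^{1/2})$ in $L^2(\Sigma_x)$. They are bounded in $H^{50}(\Sigma)$, by \eqref{apriori} and elliptic regularity \cite[Chapter 2]{Lannes}. On $\Sigma_x$,
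\[
\|h\|_{C^3}\lesssim\|h\|_{H^5}\lesssim\|h\|_{L^2}^{9/10}\|h\|_{H^{50}}^{1/10},
\]
which proves the first estimate. Insert it in \eqref{ell} with $s=5$, and use $\rho(x')\lesssim\langle x-x'\rangle^4\rho(x)$. This gives $\|\nabla_{x,z}d\|_{L^2(\Sigma_x)}\lesssim\rho(x)^{19/20}$. A second interpolation ends the proof.
\end{proof}

We can now check (H1). Equations \eqref{ww} and \eqref{EE} give
\begin{equation}\label{ww2}
\eta_t+\dv(Q^2u+F_0)=0,\qquad\psi_t+P^2\eta+G_0=0,
\end{equation}
where
\[
F_0=\int_{-1}^\eta\nabla\phi\,dz-\int_{-1}^0\nabla\phi_0\,dz,\qquad
G_0=\Big(\tfrac12|\nabla_{x,z}\phi|^2-\phi_z\eta_t\Big)\Big|_{z=\eta}+\tau\dv\Big(\nabla\eta-\frac{\nabla\eta}{\langle\nabla\eta\rangle}\Big).
\]
In the flattened variables, $F_0$ is $\int_{-1}^0\nabla d\,dz$ plus terms at least quadratic in $\eta$, $\nabla\eta$ and $\nabla_{x,z}\tilde\phi$. By Lemma \ref{L5},
\[
|F_0|+|\nabla F_0|+|G_0|\lesssim\rho^{17/20}.
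\]
The functions $F=Q^{-1}F_0$ and $G=P^{-1}G_0$ are multipliers of order zero applied to $(F_0,\nabla F_0,G_0)$. Also $V^{-1}w=P^{-1}u$ is bounded in $L^2$. So (H1) follows from Lemma \ref{L2}.

\subsection{Conservation laws and end of proof}
The local conservation laws of \eqref{ww} are classical \cite{BO,AIT1}. For the energy,
\[
\partial_te=\dv\Big(\int_{-1}^\eta\phi_t\nabla\phi\,dz+\tau\eta_t\frac{\nabla\eta}{\langle\nabla\eta\rangle}\Big).
\]
The function $\phi_t$ is harmonic and satisfies the Neumann condition at the bottom. By \eqref{ww}, its value on the surface is bounded in $H^1$. Hence $\phi_t$ is bounded in $L^2$ of the fluid, and the flux is bounded in $L^1$. Thus (H2) holds with $\mathfrak e=K*e$.

For the momentum, harmonicity of $\phi$ and the kinematic condition give
\[
\partial_j\int_{-1}^\eta\partial_i\phi\,\partial_j\phi\,dz-\frac12\partial_i\int_{-1}^\eta|\nabla_{x,z}\phi|^2dz
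=-u_i\eta_t-\partial_i\eta\Big(\tfrac12|\nabla_{x,z}\phi|^2-\phi_z\eta_t\Big)\Big|_{z=\eta}.
\]
Combined with \eqref{ww2}, this yields $\partial_t(\eta u_i)+\partial_j\mathcal T_{ij}=0$, with the symmetric tensor
\[
\mathcal T_{ij}=\int_{-1}^\eta\partial_i\phi\,\partial_j\phi\,dz+\tau\frac{\partial_i\eta\,\partial_j\eta}{\langle\nabla\eta\rangle}-\delta_{ij}(\eta\psi_t+e).
\]
Let $\mathcal I_X=\int\eta\,X\cdot u$. The first bound in (H3) follows by moving $P^{-1}$ across $X$. Next, $\frac d{dt}\mathcal I_X=\int S_{ij}\mathcal T_{ij}$, and Lemma \ref{L5} gives
\[
\begin{aligned}
\mathcal T_{ij}={}&\int_{-1}^0\partial_i\phi_0\,\partial_j\phi_0\,dz+\tau\,\partial_i\eta\,\partial_j\eta\\
&+\delta_{ij}\Big(\eta P^2\eta-\frac12\eta^2-\frac\tau2|\nabla\eta|^2-\frac12\int_{-1}^0|\nabla_{x,z}\phi_0|^2dz\Big)+O(\rho^{13/10}).
\end{aligned}
\]
Integrate by parts once in $\eta P^2\eta$, and move the multipliers of order zero across $S$. By \eqref{EE} and \eqref{AB2}, the quadratic terms give $\mathcal Q_S[Z]+O(\|\nabla^2X\|_\infty)$. Since $\rho^{13/10}\le\rho^{5/4}$, (H3) holds.

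The flow is therefore admissible, with a constant that depends only on $\tau$ and $M_0$. For $\ve_0$ small, Theorem \ref{TH0} and $K*e\sim\rho$ give the conclusion. \qed

\end{document}
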